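\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bK}{\mathbf K}
\newcommand{\be}{\mathbf e}
\newcommand{\bl}{\boldsymbol\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universality for Laguerre-type ensembles]{A short proof of
universality for orthogonal and symplectic Laguerre-type ensembles}
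\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deift, Gioev, Kriecherbauer and Vanlessen proved that the correlation
kernels of orthogonal ($\beta=1$) and symplectic ($\beta=4$)
Laguerre-type ensembles have universal limits at the hard edge, at the
soft edge and in the bulk. We give a short proof from the same input,
Vanlessen's asymptotics for orthogonal polynomials. The finite matrix in
Widom's correction term is controlled by a discrete Green identity and a
Fej\'er--Riesz factorization. No asymptotics of double integrals and no
numerical estimates are needed, and the rates at the two edges improve
to $n^{-1}$ and $n^{-1/3}$. One error bound in the original statement,
for the $(2,1)$ entry in the bulk when $\beta=4$, is too strong. We show
this and prove the sharp bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$, and let $V$ be a real polynomial of degree $m\ge1$ with
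positive leading coefficient. The eigenvalues of an orthogonal, unitary
or symplectic ensemble of Laguerre type have a joint density
proportional to
\begin{equation}\label{density}
 \prod_{j<k}|x_j-x_k|^\beta\prod_j w_\beta(x_j),\qquad x_j>0,\qquad
 w_1^2=w_2=w_4=x^\alpha e^{-V(x)},
\end{equation}
with $\beta=1$, $2$ or $4$. We take $n$ points for $\beta=1,2$ and $n/2$
points for $\beta=4$. For $\beta=1,4$ the number $n$ is always even.

Deift, Gioev, Kriecherbauer and Vanlessen \cite{DGKV} showed that the
rescaled correlation kernels for $\beta=1,4$ have limits that do not
depend on $V$. As in the Hermite-type case \cite{DG1,DG2}, they start
from Widom's formula \cite{W}, which expresses the kernels through the
Christoffel--Darboux kernel and a correction of bounded rank. The
correction contains the inverse of an $m\times m$ matrix. They find the
limit of this matrix from the asymptotics of oscillatory double
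integrals. They then prove that the limit is invertible by explicit
inequalities, building on \cite{CDG}, with a computer check for
$2\le m\le32$.

Two other ways of controlling this inverse are known for ensembles on
the whole line. Stojanovic \cite{St} wrote the determinant as a ratio of
partition functions, which was estimated through loop equations by
Kriecherbauer and Shcherbina \cite{KS}; see \cite{S3} for several cuts.
Closest to the present paper is the work of Shcherbina \cite{S1,S2} on
$\beta=1$ with an even potential. She approximates the differentiation
matrix by the product of a positive Toeplitz matrix and a two-diagonal
one, and analyzes the resulting difference equation. There are also
universality theorems for general $\beta$, for example \cite{BEY} and,
at the hard edge under a convexity assumption, \cite{RW}. These concern
the eigenvalue statistics and do not give asymptotics of the kernels.

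To state the results we recall the kernels. For $a>-1$ let $p_k$ be the
orthonormal polynomials for $x^ae^{-V}$ on $(0,\infty)$, with positive
leading coefficients, and put
\[
 \phi_k=p_k\,x^{a/2}e^{-V/2},\qquad
 K_n^a(x,y)=\sum_{k<n}\phi_k(x)\phi_k(y).
\]
The kernel for $\beta=2$ is $K_n^\alpha$. For $\beta=1,4$ take any basis
$\psi_0,\dots,\psi_{n-1}$ of $\{p\,x^{\alpha/2}e^{-V/2}:\deg p<n\}$, and
let $\varepsilon$ be the operator on $(0,\infty)$ with kernel
$\frac12\sgn(x-y)$. Define
\begin{align}
 S(x,y)&=-\sum_{j,k}\psi_j(x)(M^{-1})_{jk}\,\varepsilon\psi_k(y),&
 M_{jk}&=\int_0^\infty\psi_j\,\varepsilon\psi_k\,dx&&(\beta=1),
 \label{S1}\\
 S(x,y)&=\sum_{j,k}\psi_j'(x)(M^{-1})_{jk}\,\psi_k(y),&
 M_{jk}&=\int_0^\infty\psi_j\psi_k'\,dx&&(\beta=4).\label{S4}
\end{align}
The matrices $M$ are skew symmetric and invertible, and $S$ does not
depend on the basis \cite{TW,AvM}. For a function $F$ of two variables
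write
\begin{align*}
 \bK_1[F](x,y)&=\begin{pmatrix}F(x,y)&-\partial_yF(x,y)\\
   \int_y^xF(t,y)\,dt-\frac12\sgn(x-y)&F(y,x)\end{pmatrix},\\
 \bK_4^o[F](x,y)&=\frac12\begin{pmatrix}F(x,y)&-\partial_yF(x,y)\\
   \int_o^xF(t,y)\,dt&F(y,x)\end{pmatrix}.
\end{align*}
The matrix kernels of \cite{TW} are $\bK_1[S]$ and $\bK_4^o[S]$, where
$o$ may be any of $y$, $0$, $\infty$. Their $(2,1)$ entries are usually
written with $\varepsilon S$. This is the same thing, because
$\varepsilon S(x,y)$ is skew symmetric and, for $\beta=4$, vanishes at
$x=0$ and $x=\infty$.

For large $n$ the Mhaskar--Rakhmanov--Saff number $\beta_n$ is defined by
\[
 \int_0^{\beta_n}V'(x)\sqrt{\frac{x}{\beta_n-x}}\,dx=2\pi n.
\]
Put $V_n(z)=V(\beta_nz)/n$, and let $h_n$ be the polynomial part at
infinity of $V_n'(z)\sqrt{z/(z-1)}$. The equilibrium density of $V_n$ is
$\omega_n(z)=\frac1{2\pi}\sqrt{(1-z)/z}\,h_n(z)$ on $(0,1)$. In each
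regime we use local variables
\begin{equation}\label{local}
 x=x_*+\kappa\xi,\qquad y=x_*+\kappa\eta .
\end{equation}
The rescaled kernel for $\beta=2$ is
$\widehat K_{n,2}(\xi,\eta)=\kappa K_n^\alpha(x,y)$. For $\beta=1,4$, if
$K$ is the matrix kernel, it is
\[
 \widehat K_{n,\beta}(\xi,\eta)=
 \begin{pmatrix}\kappa K_{11}&\kappa^2K_{12}\\
 K_{21}&\kappa K_{22}\end{pmatrix}(x,y).
\]
Thus $\widehat K_{n,\beta}$ is obtained by applying $\bK_1$ or $\bK_4^o$,
in the variables $\xi,\eta$, to $\widehat S(\xi,\eta)=\kappa S(x,y)$.
Error terms for matrices are meant entry by entry.

\begin{theorem}[hard edge]\label{thm:hard}
Let $x_*=0$ and $\kappa=\beta_n(nh_n(0))^{-2}$. Put
\begin{align*}
 K_{J,a}(\xi,\eta)&=\frac{J_a(\sqrt\xi)\sqrt\eta J_a'(\sqrt\eta)
      -J_a(\sqrt\eta)\sqrt\xi J_a'(\sqrt\xi)}{2(\xi-\eta)},\\
 S^{\rm hard}_4(\xi,\eta)&=K_{J,\alpha}(\xi,\eta)
   -\frac{J_{\alpha-1}(\sqrt\xi)}{4\sqrt\xi}
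    \int_0^{\sqrt\eta}J_{\alpha+1}(t)\,dt,\\
 S^{\rm hard}_1(\xi,\eta)&=K_{J,\alpha}(\xi,\eta)
   +\frac{J_{\alpha+1}(\sqrt\xi)}{4\sqrt\xi}
    \int_{\sqrt\eta}^\infty J_{\alpha-1}(t)\,dt .
\end{align*}
Fix $\xi_0>0$. As $n\to\infty$, uniformly for $\xi,\eta\in(0,\xi_0]$,
\begin{align*}
 \widehat K_{n,2}&=K_{J,\alpha}+\bigO(n^{-1})(\xi\eta)^{\alpha/2},\\
 \widehat K_{n,4}&=\bK_4^0[S_4^{\rm hard}]
  +\bigO(n^{-1})(\xi\eta)^{\alpha/2}
  \begin{pmatrix}\xi^{-1}&(\xi\eta)^{-1}\\1&\eta^{-1}\end{pmatrix},\\
 \widehat K_{n,1}&=\bK_1[S_1^{\rm hard}]+\bigO(n^{-1})
  \begin{pmatrix}\xi^{\alpha/2}&(\xi\eta)^{\alpha/2}\\
  1&\eta^{\alpha/2}\end{pmatrix}.
\end{align*}
\end{theorem}

\begin{theorem}[soft edge]\label{thm:soft}
Let $x_*=\beta_n$ and $\kappa=\beta_n(nh_n(1)/2)^{-2/3}$. Put
\begin{align*}
 K_{\Ai}(\xi,\eta)&=\frac{\Ai(\xi)\Ai'(\eta)-\Ai(\eta)\Ai'(\xi)}{\xi-\eta}
   =\int_0^\infty\Ai(\xi+t)\Ai(\eta+t)\,dt,\\
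 S_4^{\rm soft}(\xi,\eta)&=K_{\Ai}(\xi,\eta)
   -\tfrac12\Ai(\xi)\int_\eta^\infty\Ai(t)\,dt,\\
 S_1^{\rm soft}(\xi,\eta)&=K_{\Ai}(\xi,\eta)
   +\tfrac12\Ai(\xi)\int_{-\infty}^\eta\Ai(t)\,dt .
\end{align*}
Fix $\xi_0\in\mathbb R$ and $c>0$. As $n\to\infty$, uniformly for
$\xi,\eta\ge\xi_0$,
\begin{align*}
 \widehat K_{n,2}&=K_{\Ai}+\bigO(n^{-1/3})e^{-c(\xi+\eta)},\\
 \widehat K_{n,4}&=\bK_4^\infty[S_4^{\rm soft}]
   +\bigO(n^{-1/3})e^{-c(\xi+\eta)},\\
 \widehat K_{n,1}&=\bK_1[S_1^{\rm soft}]+\bigO(n^{-1/3})
  \begin{pmatrix}e^{-c\xi}&e^{-c(\xi+\eta)}\\
  e^{-c\min(\xi,\eta)}&e^{-c\eta}\end{pmatrix}.
\end{align*}
\end{theorem}

\begin{theorem}[bulk]\label{thm:bulk}
Let $x_*=\beta_nz_0$. Let $\kappa=\beta_n/(n\omega_n(z_0))$ for
$\beta=1,2$, and let $\kappa$ be twice this number for $\beta=4$. Put
$K_\infty(t)=\sin(\pi t)/(\pi t)$. As $n\to\infty$, uniformly for $z_0$
in compact subsets of $(0,1)$ and for bounded $\xi,\eta$,
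\begin{align*}
 \widehat K_{n,2}&=K_\infty(\xi-\eta)+\bigO(n^{-1}),\\
 \widehat K_{n,4}&=\bK_4^\eta[2K_\infty(2(\xi-\eta))]
  +\begin{pmatrix}\bigO(n^{-1/2})&\bigO(n^{-1})\\
   \bigO(n^{-1/2})&\bigO(n^{-1/2})\end{pmatrix},\\
 \widehat K_{n,1}&=\bK_1[K_\infty(\xi-\eta)]+\bigO(n^{-1}).
\end{align*}
The bound on the $(2,1)$ entry for $\beta=4$ cannot be improved, even
for $V(x)=x$.
\end{theorem}

\begin{corollary}\label{cor}
In all three regimes the rescaled correlation functions converge. So does
the probability that no eigenvalue has its local coordinate in a given
interval, which is $(0,\xi_0)$ at the hard edge, $(\xi_0,\infty)$ at the
soft edge and bounded in the bulk. The limits do not depend on $V$.
\end{corollary}

\begin{remark}
These are Theorems 1.1, 1.4, 1.6 of \cite{DGKV} and their corollaries,
with the same scalings. The limits take the form printed there if one
uses
\[
 J_{\alpha-1}(t)=\frac{2\alpha}tJ_\alpha(t)-J_{\alpha+1}(t),\qquad
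 \int_\eta^\infty K_{\Ai}(t,\eta)\,dt
   =\frac12\Bigl(\int_\eta^\infty\Ai(t)\,dt\Bigr)^2 .
\]
With one exception, every error bound above is at least as strong as the
one in \cite{DGKV}. In particular, the unspecified exponents
$\tau(m,\alpha)$ of that paper become $1$ and $1/3$. The exception is the
$(2,1)$ entry for $\beta=4$ in the bulk, where \cite{DGKV} states
$\bigO(n^{-1})$. That bound is false, by the last assertion of
Theorem~\ref{thm:bulk}. The cause is the oscillation of relative size
$n^{-1/2}$ that is known for the density of the classical symplectic
ensembles \cite{KB,FFG}.
\end{remark}

The proof runs as follows. In Section~\ref{sec:widom} the coefficients of
Widom's correction are expressed through solutions of a difference
equation on a half-line, and Green's identity shows that a certain
symmetric form $B$ vanishes on these solutions.
Section~\ref{sec:phi} contains the asymptotic information on orthogonal
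polynomials. The main step is in Section~\ref{sec:omega}. There $B$ is
shown to be, to leading order, the product of two linear forms. One of
them must then be small, and this bounds the coefficients and also gives
the constants in the edge limits. The theorems are read off in
Section~\ref{sec:proofs}.

Several ingredients are borrowed. The use of $x\,d/dx$ together with the
exponents $\alpha\pm1$ is due to Adler, Forrester, Nagao and van Moerbeke
\cite{AvM,AFNM}. Proposition~\ref{prop:widom} is a variant of Widom's
formula. The form of the symbol in Lemma~\ref{lem:symbol}, and the idea
of exploiting its positive factor, are Shcherbina's \cite{S1}. The
vanishing of $B$ is a counterpart of the skew symmetry relations in
\cite[Section 2]{DGKV}. Lemmas~\ref{lem:local} and \ref{lem:int} are of a
standard kind and have analogues in \cite{V,DGKV}. What is new is the
argument of Subsections~\ref{sub:half} and \ref{sub:main}. We quote only
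the formulae of \cite{TW}, Theorem~\ref{thm:V} below, and classical
properties of Bessel and Airy functions \cite{AS}.

\section{Widom's formalism with a shifted weight}\label{sec:widom}

In this section $n>m$ is even and all formulae are exact. Take
\[
 a=\alpha+1\quad(\beta=1),\qquad a=\alpha-1\quad(\beta=4).
\]
From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_1$ refer to the
measure $dx/x$ on $(0,\infty)$. The functions $e_k=\sqrt x\,\phi_k$ are
orthonormal, and they vanish at $0$ and $\infty$. Let $\cH$ be the span
of $e_0,\dots,e_{n-1}$, and put
\[
 D=x\frac d{dx},\qquad
 \cE g(x)=\frac12\int_0^\infty\sgn(x-y)g(y)\frac{dy}y,\qquad
 u_k=\langle1,e_k\rangle .
\]
Then $D\cE g=g$ and $\cE Dg=g-\frac12(g(0)+g(\infty))$.

The matrix $L_{jk}=\langle e_j,De_k\rangle$ is skew symmetric. Since
$De_k+\frac12xV'e_k$ is a combination of $e_0,\dots,e_k$, we have
$De_k=\sum_jL_{jk}e_j$ and
\begin{equation}\label{L}
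 L_{k,k+j}=\tfrac12\sgn(j)\,\bigl(XV'(X)\bigr)_{k,k+j},
\end{equation}
where $X_{jk}=\langle e_j,xe_k\rangle$ is the Jacobi matrix. In
particular $L_{jk}=0$ for $|j-k|>m$. We set $e_k=0$ for $k<0$, so that
$L_{jk}=0$ if an index is negative.

For sequences $v,w$, skew symmetry gives Green's identity
\begin{equation}\label{green}
 \sum_{j<n}\bigl((Lv)_jw_j+v_j(Lw)_j\bigr)=B(v,w),\qquad
 B(v,w):=\sum_{j<n\le k}L_{jk}(v_jw_k+v_kw_j).
\end{equation}
The symmetric form $B$ involves only the entries with index in
\[
 I=\{n-m,\dots,n+m-1\}.
\]
Write $Pv=\sum_{k<n}v_ke_k$, and let $\delta^k$ be the $k$th unit
sequence. A bounded function $v$ on $(0,\infty)$ gives the sequence
$v_k=\langle v,e_k\rangle$. If $\|Dv\|_1<\infty$, integration by parts
shows that $(Lv)_k=\langle Dv,e_k\rangle$. In particular $Lu=0$.

We now define a half-line $\Lambda\subset\mathbb Z$, two spaces
$\cV\subseteq\cW$, and a function $g_v$ for each $v\in\cW$.
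\begin{itemize}
\item For $\beta=1$ let $\Lambda=\{k\ge n\}$. Let $\cW$ be the space of
functions $v$ with $Dv\in\cH$, let
$\cV=\cE\cH=\{v\in\cW:v(0)+v(\infty)=0\}$, and let $g_v=v-Pv$.
\item For $\beta=4$ let $\Lambda=\{k<n\}$. Let $\cV=\cW$ be the space of
sequences $(v_k)_{k\ge0}$ with $(Lv)_k=0$ for $k<n$, extended by zero to
$k<0$, and let $g_v=-Pv$.
\end{itemize}
In both cases $Lv=0$ on $\Lambda$ for $v\in\cW$. The set
$I_0=I\setminus\Lambda$ has $m$ elements.

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item[(i)] $B(v,w)=0$ for all $v,w\in\cV$.
\item[(ii)] For $v\in\cW$ we have $Dg_v=\sum_{k\in I}B(v,\delta^k)e_k$.
If $v\in\cV$, then $g_v=\cE Dg_v$.
\item[(iii)] For $v\in\cW$ we have $\sup|g_v|\le\|Dg_v\|_1$, and
$|v_k|\le\|e_k\|_1\|Dg_v\|_1$ for $k\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\beta=4$ the left side of \eqref{green} vanishes. For $\beta=1$
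it equals $\langle Dv,w\rangle+\langle v,Dw\rangle=[vw]_0^\infty=0$.

(ii) Taking $w=\delta^k$ in \eqref{green} gives
\[
 DPv=P(Lv)-\sum_{k\in I}B(v,\delta^k)e_k .
\]
Here $P(Lv)$ is $Dv$ for $\beta=1$ and $0$ for $\beta=4$. If $v\in\cV$,
then $g_v(0)+g_v(\infty)=0$.

(iii) The function $g_v$ has a zero in $[0,\infty)$. Indeed, for
$\beta=1$ it is orthogonal to the positive function $e_0$, and for
$\beta=4$ it vanishes at $0$. This gives the first bound. The second
follows because $v_k=\pm\langle g_v,e_k\rangle$ on $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:widom}
There are $v^{(j)}\in\cV$, $j\in I_0$, with $v^{(j)}_k=\delta_{jk}$ for
$k\in I_0$, such that
\begin{equation}\label{widom}
 xS(x,y)=\sqrt{xy}\,K_n^a(x,y)+\be(x)^t\,\Omega\,\cE\be(y).
\end{equation}
Here $\be=(e_k)_{k\in I}$, and $\Omega$ is the $I\times I$ matrix with
$\Omega_{jk}=B(v^{(j)},\delta^k)$ for $j\in I_0$ and $\Omega_{jk}=0$
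otherwise.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exact}(ii) it is enough to show that
\begin{equation}\label{widom2}
 xS(x,y)=\sum_{j<n}e_j(x)e_j(y)+\sum_{j\in I_0}e_j(x)g_{v^{(j)}}(y).
\end{equation}

For $\beta=1$ take $\psi_j=e_j/x$ in \eqref{S1}. Then
$\varepsilon\psi_j=\cE e_j$ and $M_{jk}=\langle e_j,\cE e_k\rangle$, so
\[
 xS(x,y)=\sum_{j=0}^{n-1}e_j(x)v^{(j)}(y),\qquad
 v^{(j)}:=\sum_{k=0}^{n-1}(M^{-1})_{kj}\,\cE e_k .
\]
The function $v^{(j)}$ is the unique element of $\cV$ with
$Pv^{(j)}=e_j$. If $j<n-m$, then $e_j\in\cV$ and hence $v^{(j)}=e_j$.
This gives \eqref{widom2}.

For $\beta=4$ take $\psi_j=e_j$ in \eqref{S4}. Then
$M=(L_{jk})_{0\le j,k<n}$. For $j\in I_0$ put
\[
 v^{(j)}=\delta^j-\sum_{i,k=0}^{n-1}(M^{-1})_{ki}L_{ij}\,\delta^k\in\cV .
\]
Insert $x\psi_i'=\sum_jL_{ji}e_j$ in \eqref{S4}. The coefficient of
$e_j(x)$ in $xS(x,y)$ is $\sum_{i,k}L_{ji}(M^{-1})_{ik}e_k(y)$. This is
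$e_j(y)$ for $j<n$, it is $-Pv^{(j)}(y)$ for $j\in I_0$, and it is zero
for $j\ge n+m$.
\end{proof}

\section{Asymptotics of $\phi_n$ on the positive real line}\label{sec:phi}

In this section $a>-1$ is arbitrary and $n$ may have either parity.

\subsection{Results quoted from \cite{V}}

Put $\Phi(z)=\sqrt{\beta_n}\,(\phi_n(\beta_nz),\phi_{n-1}(\beta_nz))^t$.
For $0<z<1$ let
\begin{gather*}
 \theta(z)=\pi n\int_0^z\omega_n,\qquad
 f(z)=-\bigl(\tfrac32(\pi n-\theta(z))\bigr)^{2/3},\\
 \sigma_\pm(z)=\tfrac12(a\pm1)\arccos(2z-1),\qquad
 \zeta_\pm(z)=\sigma_\pm(z)-\tfrac12\pi a .
\end{gather*}
The formulae in (iii) below are continued analytically from $(0,1)$;
near $0$ this is done after division by $z^{a/2}$.

\begin{theorem}[Vanlessen]\label{thm:V}
Fix a sufficiently small $\delta>0$. The following holds for large $n$.
\begin{enumerate}
\item[(i)] The number $n^{-1/m}\beta_n$ and the coefficients of $V_n$ and
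$h_n$ are convergent power series in $n^{-1/m}$. The limit of
$n^{-1/m}\beta_n$ is positive. The limit of $h_n$ has degree $m-1$ and
positive coefficients.
\item[(ii)] $X_{nn}=\frac12\beta_n(1+\bigO(n^{-1}))$ and
$X_{n-1,n}=\frac14\beta_n(1+\bigO(n^{-1}))$.
\item[(iii)] In fixed complex neighbourhoods of $[0,2\delta]$,
$[\delta,1-\delta]$ and $[1-2\delta,1+2\delta]$ one has
$\Phi=R\,(\Psi_+,\Psi_-)^t$. In each of them the matrix $R$ is analytic
and uniformly $\mathrm{Id}+\bigO(n^{-1})$, and, respectively,
\begin{align*}
 \Psi_\pm&=\frac{(-1)^n\sqrt\theta}{(z(1-z))^{1/4}}
   \bigl[\sin\zeta_\pm\,J_a(\theta)+\cos\zeta_\pm\,J_a'(\theta)\bigr],\\
 \Psi_\pm&=\frac{(-1)^n\sqrt{2/\pi}}{(z(1-z))^{1/4}}
   \cos\bigl(\theta-\sigma_\pm+\tfrac\pi4\bigr),\\
 \Psi_\pm&=\frac{\sqrt2}{z^{1/4}}\Bigl[\cos\sigma_\pm
   \Bigl(\frac f{z-1}\Bigr)^{1/4}\Ai(f)
   -\frac{\sin\sigma_\pm}{\sqrt{1-z}}
   \Bigl(\frac f{z-1}\Bigr)^{-1/4}\Ai'(f)\Bigr].
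\end{align*}
\item[(iv)] For some $c_0>0$ one has $\Phi(z)=\bigO(e^{-c_0n|z|})$ when
$\Re z\ge1+\delta$ and $|\Im z|\le c_0$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Propositions 3.4, 3.9, Remark 3.10]{V}, and (ii) is
\cite[Theorem 2.1]{V}. Part (iii) is
\cite[(5.14), (5.6), (5.9), Theorem 3.32]{V}. Those formulae describe the
first column of the Riemann--Hilbert solution. We have inserted the
leading coefficients of $p_n$ and $p_{n-1}$ from \cite[Theorem 2.1]{V},
conjugated $R$ by a fixed diagonal matrix, and absorbed constant factors
$1+\bigO(n^{-1})$ into it. Part (iv) is a weak form of
\cite[Theorem 2.4(a)]{V}, where the exponential factor is
$\exp(-\frac n2\int_1^z\sqrt{(t-1)/t}\,h_n(t)\,dt)$.

The maps $n^{-2}\theta^2$ and $n^{-2/3}f$ are conformal in fixed discs
about $0$ and $1$, with
\begin{equation}\label{maps}
 \theta^2=(nh_n(0))^2z\,(1+\bigO(z)),\qquad
 f=(nh_n(1)/2)^{2/3}(z-1)(1+\bigO(z-1)).
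\end{equation}
Also $\zeta_\pm=\pm\frac\pi2-(a\pm1)\arcsin\sqrt z$,
$\sigma_\pm=(a\pm1)\arcsin\sqrt{1-z}$ and
$\sin(\sigma_+-\sigma_-)=2\sqrt{z(1-z)}$. Hence (iii) can be written as
\begin{equation}\label{Nb}
 \Phi(z)=N(z)\,b(z),
\end{equation}
where the matrix $N$ is analytic and uniformly bounded, and the data are
as follows. The last two columns hold up to $\bigO(n^{-1})$.
\[
\begin{array}{l|c|c|l}
 &b^t&\det N&\\ \hline
 \text{near }0&\bigl(n^{1/2}J_a(\theta),\ n^{-1/2}\theta J_a'(\theta)\bigr)
   &2&N_{11}(0)=(-1)^nh_n(0)^{1/2}\\
 \text{bulk}&(\sin\theta,\ \cos\theta)&4/\pi&\\
 \text{near }1&\bigl(n^{1/6}\Ai(f),\ n^{-1/6}\Ai'(f)\bigr)
   &4&N_{11}(1)=\sqrt2\,(h_n(1)/2)^{1/6}
\end{array}
\]

\subsection{Local asymptotics}

In the variables \eqref{local} put $E_k(\xi)=\kappa e_k(x)/x$, so that
$e_k\,dx/x=E_k\,d\xi$. Define two sequences and two functions by
\[
 u_k^-=\frac{2(-1)^k}{\sqrt{nh_n(0)}},\qquad
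 u_k^+=\frac2{\sqrt{nh_n(1)}},\qquad
 A_-(\xi)=\frac{J_a(\sqrt\xi)}{2\sqrt\xi},\qquad A_+(\xi)=\Ai(\xi).
\]

\begin{lemma}\label{lem:local}
Let $k\in I$ and $j\in\{0,1\}$. With the scalings for $\beta=2$, and
uniformly in the ranges of Theorems \ref{thm:hard}--\ref{thm:bulk}, the
following holds. At the hard edge,
\[
 \partial_\eta^j(\kappa K_n^a-K_{J,a})
   =\bigO(n^{-1}\xi^{a/2}\eta^{a/2-j}),\qquad
 E_k=u_k^-\bigl(A_-+\bigO(n^{-1}\xi^{(a-1)/2})\bigr).
\]
At the soft edge, for any fixed $c>0$,
\[
 \partial_\eta^j(\kappa K_n^a-K_{\Ai})=\bigO(n^{-1/3}e^{-c(\xi+\eta)}),
 \qquad E_k=u_k^+\bigl(A_++\bigO(n^{-1/3}e^{-c\xi})\bigr).
\]
In the bulk,
$\partial_\eta^j(\kappa K_n^a-K_\infty(\xi-\eta))=\bigO(n^{-1})$ and
$E_k=\bigO(n^{-1})$.
\end{lemma}

\begin{proof}
We prove the kernel estimates for $j=0$ and complex $\xi,\eta$ within
distance $1$ of the given range, with $\Re\xi$ and $\Re\eta$ in the
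exponentials. Cauchy's inequality then gives the case $j=1$. At the hard
edge it is applied after division by $(\xi\eta)^{a/2}$, which makes both
kernels entire.

Let $z_1=x/\beta_n$ and $z_2=y/\beta_n$. The Christoffel--Darboux formula
reads
\begin{equation}\label{CD}
 \kappa K_n^a(x,y)=\frac{X_{n-1,n}}{\beta_n}\,
   \frac{\det(\Phi(z_1),\Phi(z_2))}{\xi-\eta}.
\end{equation}
Insert \eqref{Nb} and $N(z_1)=N(z_2)+\bigO(|z_1-z_2|)$. This gives
\begin{equation}\label{CD2}
 \kappa K_n^a=(1+\bigO(n^{-1}))\,\mathcal K(t_1,t_2)\,
  \frac{t_1-t_2}{\xi-\eta}
  +\bigO\Bigl(\frac\kappa{\beta_n}|b(z_1)|\,|b(z_2)|\Bigr).
\end{equation}
Here $\mathcal K$ is the Bessel, sine or Airy kernel, and $t_i$ is the
value at $z_i$ of $\theta^2$, $\theta/\pi$ or $f$, respectively. Moreover
\begin{equation}\label{En}
 E_n(\xi)=\frac\kappa{\beta_n}\,z_1^{-1/2}\,\Phi_1(z_1).
\end{equation}

At the hard edge $\kappa/\beta_n=\bigO(n^{-2})$,
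$b(z_1)=\bigO(n^{1/2}|\xi|^{a/2})$ and $dt_1/d\xi=1+\bigO(n^{-2})$. In the
bulk $\kappa/\beta_n=\bigO(n^{-1})$, $b=\bigO(1)$ and
$dt_1/d\xi=1+\bigO(n^{-1})$. In both cases \eqref{CD2} and \eqref{En} give
the claims for the kernel and for $E_n$.

At the soft edge $\kappa/\beta_n=\bigO(n^{-2/3})$. On horizontal
half-strips extending to the right, $\Ai$, $K_{\Ai}$ and their derivatives
decay faster than any exponential. For $\Re\xi\le n^{1/6}$, \eqref{maps}
gives
\[
 t_1=\xi+\bigO(n^{-1/3}),\qquad dt_1/d\xi=1+\bigO(n^{-1/2}),\qquad
 b(z_1)=\bigO(n^{1/6}e^{-c\Re\xi}).
\]
So the claims follow as before if $\Re\xi,\Re\eta\le n^{1/6}$. On the
whole of any such half-strip, Theorem~\ref{thm:V}(iii),(iv) give
$\Phi(z_1)=\bigO(n^{1/6}e^{-2c\Re\xi})$. By \eqref{CD}, with Cauchy's
inequality when $|\xi-\eta|\le1$, it follows that
$\kappa K_n^a=\bigO(n^{1/3}e^{-2c\Re(\xi+\eta)})$. Hence, when an argument
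has real part above $n^{1/6}$, the quantity in question and its limit are
both within the stated error.

Finally let $k\in I$. By Theorem~\ref{thm:V}(i),
$\beta_k/\beta_n=1+\bigO(n^{-1})$ and the coefficients of $h_k-h_n$ are
$\bigO(n^{-1})$. Replacing $n$ by $k$ therefore multiplies $\kappa$ and
$u^\pm$ by $1+\bigO(n^{-1})$, and at the soft edge it shifts $\xi$ by
$\bigO(n^{-1/3})$. These changes fit in the error terms, so the estimates
for $E_k$ follow from those for $E_n$.
\end{proof}

\subsection{The single integrals}

\begin{lemma}\label{lem:int}
We have $\sup_{k\ge0}\|e_k\|_1<\infty$. For $k\in I$, and uniformly for
$y/\beta_n$ in compact subsets of $(0,1)$,
\[
 u_k=u_k^++u_k^-+\bigO(n^{-3/2}),\qquad
 \cE e_k(y)=\tfrac12(u_k^--u_k^+)+\bigO(n^{-1}).
\]
\end{lemma}

\begin{proof}
As above, it suffices to treat $k=n$. With $x=\beta_nz$ we have
$e_n\,dx/x=\Phi_1(z)z^{-1/2}dz$. Split this by a fixed smooth partition of
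unity subordinate to the four regions of Theorem~\ref{thm:V}. The fourth
piece is exponentially small. In the other three use $\theta$, $\theta$
and $f$ as the variable. By \eqref{maps}, \eqref{Nb} and
$\theta J_a'=aJ_a-\theta J_{a+1}$, these pieces are
\begin{gather}
 n^{-1/2}\bigl[g_1(\theta/n)J_a(\theta)
     +g_2(\theta/n)J_{a+1}(\theta)\bigr]\,d\theta,\label{p1}\\
 n^{-1}\bigl[g_3(\theta/n)\sin\theta
     +g_4(\theta/n)\cos\theta\bigr]\,d\theta,\label{p2}\\
 \bigl[n^{-1/2}g_5(n^{-2/3}f)\Ai(f)
     +n^{-5/6}g_6(n^{-2/3}f)\Ai'(f)\bigr]\,df .\label{p3}
\end{gather}
The functions $g_1,g_2$ are smooth on $[0,\infty)$, and the others are
smooth on $\mathbb R$. All are supported in a fixed compact set, and each
of their derivatives is bounded uniformly in $n$. The table gives
\[
 n^{-1/2}g_1(0)=u_n^-+\bigO(n^{-3/2}),\quad g_2(0)=0,\quad
 n^{-1/2}g_5(0)=u_n^++\bigO(n^{-3/2}).
\]
As $t\to+\infty$ we have $J_\nu(t)=\bigO(t^{-1/2})$,
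$\Ai(-t)=\bigO(t^{-1/4})$ and $\Ai'(-t)=\bigO(t^{1/4})$. So each piece has
bounded total variation, and $\|e_n\|_1=\bigO(1)$.

For $\nu>-1$ the function $\int_\theta^\infty J_\nu$ equals $1$ at
$\theta=0$. By the large-argument expansion of $J_\nu$ it has a bounded
primitive. Two integrations by parts therefore give
\[
 \int_0^\infty g(\theta/n)J_\nu(\theta)\,d\theta=g(0)+\bigO(n^{-1}).
\]
Thus \eqref{p1} has integral $u_n^-+\bigO(n^{-3/2})$. By integration by
parts, \eqref{p2} has total integral $\bigO(n^{-2})$, and its integral over
any interval is $\bigO(n^{-1})$. Since $\Ai$ has Fourier transform
$e^{it^3/3}$,
\[
 \int g(\tau t)\Ai(t)\,dt=g(0)+\bigO(\tau^3),\qquad\text{and hence}\qquad
 \int g(\tau t)\Ai'(t)\,dt=\bigO(\tau).
\]
With $\tau=n^{-2/3}$ this shows that \eqref{p3} has integral
$u_n^++\bigO(n^{-3/2})$. The formula for $u_n$ follows. If $\delta$ is so
small that $2\delta<y/\beta_n<1-2\delta$, we also get
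$\int_0^ye_n\,dx/x=u_n^-+\bigO(n^{-1})$. Subtracting $\frac12u_n$ gives
$\cE e_n(y)$.
\end{proof}

\section{Asymptotics of the matrix $\Omega$}\label{sec:omega}

We return to the setting of Section~\ref{sec:widom}, with $n$ even and
large. Write $\langle k\rangle=1+|k-n|$. All constants are independent of
$n$, of $k$ and of the sequences involved.

\subsection{The symbol of $L$}

\begin{lemma}\label{lem:symbol}
There is a real polynomial $q=q_n$ of degree $m-1$ with the following
properties. Uniformly in $n$, its coefficients are bounded and the Taylor
coefficients of $1/q$ at $0$ decay geometrically. It satisfies
$q(1)=\sqrt{h_n(1)}$ and $q(-1)=\sqrt{h_n(0)}$. If
\[
 \ell(t)=\sum_{|j|\le m}\ell_jt^j:=\tfrac18(t-t^{-1})\,q(t)\,q(t^{-1}),
\]
then
\begin{equation}\label{symbol}
 \frac{L_{k,k+j}}{|k|+1}=\ell_j+\bigO\Bigl(\frac{\langle k\rangle}n\Bigr)
 \qquad\text{for all }k\in\mathbb Z,\ |j|\le m .
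\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(t)=(2+t+t^{-1})/4$. By Theorem~\ref{thm:V}(i) the zeros of $h_n$
stay in a compact set disjoint from $[0,1]$. They can therefore be written
as $\chi(t_i)$, with $|t_i|$ bounded below by a constant greater than $1$.
Since $\chi(t)-\chi(t_i)$ is a multiple of $(1-t/t_i)(1-t^{-1}/t_i)$, we
obtain the Fej\'er--Riesz factorization
\[
 h_n(\chi(t))=q(t)q(t^{-1}),\qquad
 q(t)=\sqrt{h_n(1)}\,\prod_i\frac{1-t/t_i}{1-1/t_i}.
\]
This $q$ is positive on $[-1,1]$ and has the stated bounds and values.

By the definition of $h_n$ we have
$zV_n'(z)=\sqrt{z(z-1)}\,h_n(z)+\bigO(1)$ as $z\to\infty$. Put $z=\chi(t)$,
so that $\sqrt{z(z-1)}=(t-t^{-1})/4$. It follows that $\ell_j$, for
$j\ge1$, is the coefficient of $t^j$ in $\frac12\chi(t)V_n'(\chi(t))$. By
Theorem~\ref{thm:V}(i),(ii), the entries of $X/\beta_n$ near position
$(n,n)$ are within $\bigO(n^{-1})$ of those of the Toeplitz matrix with
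symbol $\chi$. Hence \eqref{L} gives \eqref{symbol} for $k=n$, whatever the
parity of $n$.

For $k\ge n/2$ apply this with $k$ in place of $n$, and note that the
coefficients of $h_k-h_n$ are $\bigO(|k-n|/n)$. In particular the left side
of \eqref{symbol} is bounded over all $k$, which settles the case $k<n/2$.
\end{proof}

\subsection{Solutions on a half-line}\label{sub:half}

Let $(Zv)_k=v_{k+1}$. Put $T=Z$ for $\beta=1$ and $T=Z^{-1}$ for $\beta=4$.
The operators $q(T)$ and $q(T^{-1})$ are inverted on bounded sequences by
the Taylor series of $1/q$, and the inverses preserve bounds of the form
$\bigO(\langle k\rangle^p)$. The values of $q(T)^{-1}w$ on $\Lambda$ depend
only on the values of $w$ on $\Lambda$.

For a sequence $v$ put $r=q(T^{-1})v$ and
\[
 (\lambda(v),\mu(v))=\begin{cases}(r_{n-1},\,r_n),&\beta=1,\\
 (r_n,\,r_{n-1}),&\beta=4,\end{cases}\qquad
 |v|=\max_{k\in I}|v_k|,\qquad |v|_0=\max_{k\in I_0}|v_k| .
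\]
The form $\mu$ involves only the entries in $I$, and $\lambda$ only those
in $I_0$. We write $\lambda(v)=\sum_{j\in I}\bl_jv_j$, where
$\bl\in\mathbb R^I$ is bounded and supported on $I_0$. Note that
\begin{equation}\label{rupm}
 (q(T^{-1})u^\pm)_k=2(\pm1)^k/\sqrt n .
\end{equation}

\begin{lemma}\label{lem:half}
For $v,w\in\cW\cup\{u^+,u^-\}$,
\begin{gather}
 |v|\le C\bigl(|v|_0+|\mu(v)|\bigr),\label{control}\\
 B(v,w)=\frac n8\bigl(\lambda(v)\mu(w)+\mu(v)\lambda(w)\bigr)
   +\bigO(|v|\,|w|).\label{product}
\end{gather}
\end{lemma}

\begin{proof}
We may replace the sequences by zero outside $\Lambda\cup I_0$. This affects
neither the statement nor the equation $Lv=0$ on $\Lambda$. Put
$d=(T-T^{-1})r$, so that $\ell(Z)v=\pm\frac18q(T)d$.

\emph{Step 1: $r$ is nearly $2$-periodic.} We claim that
\begin{equation}\label{d}
 d_k=\bigO\bigl(|v|\langle k\rangle^3/n\bigr),\qquad k\in\Lambda .
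\end{equation}
For $v=u^\pm$ we have $d=0$ on $\Lambda$, so let $v\in\cW$. Suppose that
$|v_k|\le H\langle k\rangle^p$ for all $k$. By \eqref{symbol}, the equation
$Lv=0$ gives $(q(T)d)_k=\bigO(H\langle k\rangle^{p+1}/n)$ on $\Lambda$.
Inverting $q(T)$, we get
\begin{equation}\label{boot}
 d_k=\bigO\bigl(H\langle k\rangle^{p+1}/n\bigr),\qquad k\in\Lambda .
\end{equation}
Now $B(v,\delta^k)=\bigO(n|v|)$. So Lemma~\ref{lem:exact}(ii),(iii) and the
bound on $\|e_k\|_1$ show that $|v_k|\le Cn|v|$ for all $k$. Then
\eqref{boot} gives $d_k=\bigO(|v|\langle k\rangle)$ on $\Lambda$. The
numbers $r_{n-1}$, $r_n$ and $r_k$, $k\notin\Lambda$, are $\bigO(|v|)$. By
summation, $r_k=\bigO(|v|\langle k\rangle^2)$ for all $k$. Inverting
$q(T^{-1})$ gives $v_k=\bigO(|v|\langle k\rangle^2)$. A second application
of \eqref{boot}, with $H=C|v|$ and $p=2$, proves \eqref{d}.

\emph{Step 2: comparison with an exact solution.} Let $\bar r=r$ off
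$\Lambda$. On $\Lambda$ let $\bar r_k=r_n$ for even $k$ and
$\bar r_k=r_{n-1}$ for odd $k$. Put $\bar v=q(T^{-1})^{-1}\bar r$. Then
$\ell(Z)\bar v=0$ on $\Lambda$. The sequence $\bar r-r$ vanishes off
$\Lambda$, and it is $\bigO(|v|/n)$ on $I$ by \eqref{d}. These are the only
values that enter $\bar v-v$ on $I$. Hence
\begin{equation}\label{vbar}
 |\bar v-v|=\bigO(|v|/n).
\end{equation}
Each entry of $\bar r$ is either $\mu(v)$ or $\bigO(|v|_0)$, so
$|\bar v|\le C(|v|_0+|\mu(v)|)$. Together with \eqref{vbar} this proves
\eqref{control}.

\emph{Step 3: the form $B$.} For $i\in\mathbb Z$ put
\[
 B_i(v,w)=\sum_{j<i\le k}\ell_{k-j}(v_jw_k+v_kw_j).
\]
By \eqref{symbol} and \eqref{vbar},
$B(v,w)=nB_n(\bar v,\bar w)+\bigO(|v||w|)$. For any two sequences,
\[
 B_{i+1}(v,w)-B_i(v,w)=v_i(\ell(Z)w)_i+w_i(\ell(Z)v)_i .
\]
So $B_i(\bar v,\bar w)$ does not change as $i$ moves from $n$ to infinity
within $\Lambda$. In that limit
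\[
 \bar v_k=c_++c_-(-1)^k+o(1),\qquad
 q(\pm1)\,c_\pm=\tfrac12(r_n\pm r_{n-1}),
\]
and the same holds for $\bar w$ with constants $\tilde c_\pm$. For $s=\pm1$
the sequence $(s^k)$ is annihilated by $\ell(Z)$, and
\[
 B_i\bigl((s^k),(s^k)\bigr)=2\sum_{j\ge1}j\ell_js^j=s\,\ell'(s)
   =\tfrac s4\,q(s)^2 .
\]
The pairing of $(1)$ with $((-1)^k)$ is independent of $i$ and changes sign
when $i$ increases by one, so it is zero. Therefore
\[
 B_n(\bar v,\bar w)
  =\tfrac14\bigl(q(1)^2c_+\tilde c_+-q(-1)^2c_-\tilde c_-\bigr)
  =\tfrac18\bigl(\lambda(v)\mu(w)+\mu(v)\lambda(w)\bigr).\qedhere
\]
\end{proof}

\subsection{The result}\label{sub:main}

In matrix products, $u$ and $u^\pm$ denote their restrictions to $I$.

\begin{proposition}\label{prop:omega}
We have $\Omega=\bigO(n)$ and
\begin{align*}
 \Omega u^\pm&=\tfrac14\sqrt n\,\bl+\bigO(n^{-1/2}),&
   \bl^tu^\pm&=\pm2/\sqrt n&&(\beta=1),\\
 \Omega u^\pm&=\pm\tfrac14\sqrt n\,\bl+\bigO(n^{-1/2}),&
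   \bl^tu^\pm&=2/\sqrt n&&(\beta=4).
\end{align*}
For $\beta=4$ we also have $\Omega u=0$.
\end{proposition}

\begin{proof}
Since $B$ vanishes on $\cV$, formula \eqref{product} suggests that one of
$\lambda$ and $\mu$ is small there. To see that it is $\mu$, we first find
\begin{equation}\label{vstar}
 v^*\in\cV\qquad\text{with}\qquad |v^*|=\bigO(1),\qquad
 \lambda(v^*)=1+\bigO(n^{-1}).
\end{equation}
Let $\tilde u=\frac14\sqrt n\,u\in\cW$; for $\beta=1$ this is the constant
function $\frac14\sqrt n$. By Lemma~\ref{lem:int} and \eqref{rupm},
$|\tilde u|=\bigO(1)$ and $(q(T^{-1})\tilde u)_n=1+\bigO(n^{-1})$. For
$\beta=4$ we can thus take $v^*=\tilde u$.

For $\beta=1$ we have instead $\mu(\tilde u)=1+\bigO(n^{-1})$. Since
$\tilde u\notin\cV$, the functions $\tilde u$ and $v^{(j)}$, $j\in I_0$,
span a space of dimension $m+1$. It contains a function $w\ne0$ that
satisfies the $m$ conditions
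\[
 \mu(w)=0,\qquad w_k=0\quad(k\in I_0,\ k\ne n-1).
\]
Write $w=v^*+\gamma\tilde u$, with $v^*$ in the span of the $v^{(j)}$. We
have $|w|\ne0$. Otherwise $g_w=0$ by Lemma~\ref{lem:exact}(ii),(iii), so
$w\in\cH$ vanishes at $0$ and $\infty$. This would force $\gamma=0$, and
then $w=\sum_{j\in I_0}w_jv^{(j)}=0$. By \eqref{control},
$|w|\le C|w_{n-1}|=C|\lambda(w)|/q(0)$. We may therefore normalize $w$ so
that $\lambda(w)=1$, and then $|w|=\bigO(1)$. Since $Lu=0$ we have
$B(\tilde u,\tilde u)=0$, and \eqref{product} gives
\[
 0=B(v^*,v^*)=B(w,w)-2\gamma B(w,\tilde u)
  =\bigO(1)-2\gamma\bigl(\tfrac n8+\bigO(1)\bigr).
\]
Hence $\gamma=\bigO(n^{-1})$, and $v^*$ satisfies \eqref{vstar}.

Now let $\beta$ be $1$ or $4$. By \eqref{product}, the relation
$B(v^*,v^*)=0$ gives $\mu(v^*)=\bigO(n^{-1})$. The relation $B(v,v^*)=0$
then gives
\[
 \mu(v)=\bigO(|v|/n)\qquad\text{for all }v\in\cV .
\]
By \eqref{control}, $|v|\le C|v|_0$ on $\cV$. In particular
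$|v^{(j)}|=\bigO(1)$ and $\mu(v^{(j)})=\bigO(n^{-1})$, while
$\lambda(v^{(j)})=\bl_j$. So $\Omega=\bigO(n)$, and for $j\in I_0$
\[
 (\Omega u^\pm)_j=B(v^{(j)},u^\pm)
   =\tfrac n8\,\bl_j\,\mu(u^\pm)+\bigO(n^{-1/2}).
\]
The values of $\lambda(u^\pm)$ and $\mu(u^\pm)$ are given by \eqref{rupm}.
For $\beta=4$ we have $u\in\cV$, so $(\Omega u)_j=B(v^{(j)},u)=0$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The statements for $\beta=2$ are Lemma~\ref{lem:local} with $a=\alpha$. For
$\beta=1,4$ let $a$ be as in Section~\ref{sec:widom}, and put
$E=(E_k)_{k\in I}$. By \eqref{widom},
\begin{equation}\label{Shat}
 \widehat S(\xi,\eta)=\sqrt{y/x}\;\kappa K_n^a(x,y)
   +E(\xi)^t\,\Omega\,\cE\be(y),\qquad \partial_\eta\,\cE\be(y)=E(\eta).
\end{equation}

\subsection{The hard and soft edges of the spectrum}

We treat both edges at once, with the following notation.
\[
\begin{array}{l|ccccc}
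 &s&o&\tau_n&\rho(\xi)&\Pi(\xi,\eta)\\ \hline
 \text{hard edge}&-1&0&n^{-1}&\xi^{(a-1)/2}
   &\sqrt{\eta/\xi}\,K_{J,a}(\xi,\eta)\\
 \text{soft edge}&+1&\infty&n^{-1/3}&e^{-c\xi}&K_{\Ai}(\xi,\eta)
\end{array}
\]
We write $u^s$ and $A_s$ for $u^\pm$ and $A_\pm$. Then
$\cE\be(y)=\frac s2u+\int_o^\eta E$ exactly. By Lemma~\ref{lem:local},
\[
 E=A_su^s+\bigO(n^{-1/2}\tau_n\rho),\qquad A_s=\bigO(\rho).
\]
Proposition~\ref{prop:omega} gives
$(u^s)^t\Omega u^s=\frac s2+\bigO(n^{-1})$. Together with
Lemma~\ref{lem:int} it gives $(u^s)^t\Omega u=s+\bigO(n^{-1})$ for
$\beta=1$, while $\Omega u=0$ for $\beta=4$. As $\Omega=\bigO(n)$, we get
\begin{align*}
 E(\xi)^t\Omega E(\eta)&=\tfrac s2A_s(\xi)A_s(\eta)
    +\bigO\bigl(\tau_n\rho(\xi)\rho(\eta)\bigr),\\
 \tfrac s2E(\xi)^t\Omega u&=\delta_{\beta,1}
    \bigl(\tfrac12A_s(\xi)+\bigO(\tau_n\rho(\xi))\bigr).
\end{align*}
The first term of \eqref{Shat} is covered by Lemma~\ref{lem:local}. At the
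soft edge we apply that lemma with $2c$ in place of $c$, and use that
$\sqrt{y/x}=1+\bigO(n^{-2/3}|\xi-\eta|)$ has $\eta$-derivative
$\bigO(n^{-2/3})$. Altogether,
\begin{equation}\label{edge}
 \widehat S(\xi,\eta)=\Pi(\xi,\eta)
  +\tfrac12A_s(\xi)\Bigl(\delta_{\beta,1}+s\int_o^\eta A_s\Bigr)
  +\Delta(\xi,\eta),
\end{equation}
where
\begin{equation}\label{err}
 \Delta=\bigO\Bigl(\tau_n\rho(\xi)\Bigl(\delta_{\beta,1}
   +\Bigl|\int_o^\eta\rho\Bigr|\Bigr)\Bigr),\qquad
 \partial_\eta\Delta=\bigO\bigl(\tau_n\rho(\xi)\rho(\eta)\bigr).
\end{equation}
These are the errors in the diagonal entries and in the $(1,2)$ entry of
$\widehat K_{n,\beta}$. For the $(2,1)$ entry, integrate the first bound in
$\xi$, from $\eta$ if $\beta=1$ and from $o$ if $\beta=4$.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Here $\rho(\xi)=\xi^{\alpha/2}$ for $\beta=1$ and
$\rho(\xi)=\xi^{\alpha/2-1}$ for $\beta=4$. So \eqref{err} gives the stated
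errors, and it remains to identify the limit. The relations
$tJ_\nu'=\pm(\nu J_\nu-tJ_{\nu\pm1})$ give, for either sign,
\[
 K_{J,\nu}(\xi,\eta)=\pm\,
 \frac{\sqrt\xi\,J_{\nu\pm1}(\sqrt\xi)J_\nu(\sqrt\eta)
      -\sqrt\eta\,J_{\nu\pm1}(\sqrt\eta)J_\nu(\sqrt\xi)}{2(\xi-\eta)}.
\]
Use this for $\nu=\alpha$ and, with the opposite sign, for
$\nu=a=\alpha\pm1$. The result is
\[
 \Pi(\xi,\eta)=K_{J,\alpha}(\xi,\eta)\mp A_-(\xi)J_\alpha(\sqrt\eta).
\]
Also $\int_0^\eta A_-=\int_0^{\sqrt\eta}J_a
=1-\int_{\sqrt\eta}^\infty J_a$. So the limit in \eqref{edge} is
\begin{align*}
 &K_{J,\alpha}+\tfrac12A_-(\xi)\Bigl(\int_{\sqrt\eta}^\infty J_{\alpha+1}
    -2J_\alpha(\sqrt\eta)\Bigr)&&(\beta=1),\\
 &K_{J,\alpha}-\tfrac12A_-(\xi)\Bigl(\int_0^{\sqrt\eta}J_{\alpha-1}
    -2J_\alpha(\sqrt\eta)\Bigr)&&(\beta=4).
\end{align*}
Since $2J_\alpha'=J_{\alpha-1}-J_{\alpha+1}$, and $J_\alpha$ vanishes at $0$
and $\infty$, these are $S_1^{\rm hard}$ and $S_4^{\rm hard}$.
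\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}]
Since $\int_{-\infty}^\infty\Ai=1$, the limit in \eqref{edge} is
$S_\beta^{\rm soft}$. The errors are those of \eqref{err} with
$\rho(\xi)=e^{-c\xi}$.
\end{proof}

\subsection{The bulk of the spectrum}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
By Lemma~\ref{lem:local}, the first term of \eqref{Shat} equals
$K_\infty(\xi-\eta)$ for $\beta=1$. For $\beta=4$, where $\kappa$ is
doubled, it equals $2K_\infty(2(\xi-\eta))$. In both cases the error and its
$\eta$-derivative are $\bigO(n^{-1})$. Since $E=\bigO(n^{-1})$ and
$\Omega=\bigO(n)$, the $\eta$-derivative of the second term is
$\bigO(n^{-1})$. By Lemma~\ref{lem:int},
$\Omega\,\cE\be(y)=\frac12\Omega(u^--u^+)+\bigO(1)$. So
Proposition~\ref{prop:omega} gives
\begin{equation}\label{bulk}
 E(\xi)^t\,\Omega\,\cE\be(y)=\begin{cases}\bigO(n^{-1}),&\beta=1,\\
  -\frac14\sqrt n\,\bl^tE(\xi)+\bigO(n^{-1})=\bigO(n^{-1/2}),&\beta=4.
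 \end{cases}
\end{equation}
Integration from $\eta$ to $\xi$ gives the same bounds for the $(2,1)$
entry.

For the last assertion let $\beta=4$ and $V(x)=x$. Then $h_n=4$, $q=2$ and
$\bl^tE=2E_n$. By \eqref{En} and the bulk formula in
Theorem~\ref{thm:V}(iii),
\[
 E_n(\xi)=C_0\,n^{-1}\cos(2\pi\xi+\vartheta_n)+\bigO(n^{-2}),
\]
where $C_0>0$ depends only on $z_0$ and $\vartheta_n$ is real. By
\eqref{bulk}, the error in the $(2,1)$ entry is
\[
 -\frac{C_0}{8\pi\sqrt n}\bigl(\sin(2\pi\xi+\vartheta_n)
   -\sin(2\pi\eta+\vartheta_n)\bigr)+\bigO(n^{-1}).
\]
Its largest modulus for $\xi,\eta\in[0,1]$ is
$C_0/(4\pi\sqrt n)+\bigO(n^{-1})$.
\end{proof}

\subsection{Correlation functions and gap probabilities}

\begin{proof}[Proof of Corollary \ref{cor}]
This is the usual argument with Hadamard's inequality. The rescaled
$l$-point correlation function $\widehat R_l(\xi_1,\dots,\xi_l)$ equals
$\det(\widehat K_{n,\beta}(\xi_i,\xi_j))_{i,j\le l}$ for $\beta=2$, and the
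square root of this determinant for $\beta=1,4$ \cite{TW}. So it converges
to a limit that does not depend on $V$.

For $\beta=1,4$ the estimates above give
\[
 \widehat K_{n,\beta}(\xi,\eta)
   =\diag(\rho(\xi),1)\,\bigO(1)\,\diag(1,\rho(\eta)),
\]
with $\rho=1$ in the bulk. For $\beta=2$ we have
$\widehat K_{n,2}=\bigO(\sqrt{\rho(\xi)\rho(\eta)})$, with
$\rho(\xi)=e^{-\xi}$ at the soft edge and $\rho=1$ otherwise. In every case
$\rho$ is integrable over the given interval $U$, and Hadamard's inequality
yields $\widehat R_l\le C^l\,l^{l/2}\prod_i\rho(\xi_i)$. The gap probability
is
\[
 1+\sum_{l\ge1}\frac{(-1)^l}{l!}\int_{U^l}\widehat R_l ,
\]
and dominated convergence applies.
\end{proof}

\end{document}
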